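\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Exp}{\mathrm{Exp}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp local polynomial reproductions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how local a stable polynomial reproduction can be on a Lipschitz domain in an algebraic manifold. For degree $m\ge2$, fill distance $h$ and Lebesgue constant $1+\epsilon$, the optimal support radius has order $m^2h/\epsilon$ if the domain has a boundary, and $mh/\sqrt\epsilon$ if it does not. The previous bound, due to Hangelbroek, Rieger and Wright, is exponential in $m$. We locate the boundary layer responsible for the factor $m^2$, and show that in the interior of a manifold of degree $k$ the radius $(1+o(1))(km+1)h$ suffices; the constant $k$ is best possible. The shape functions are smooth, with derivative bounds independent of $m$ and of the mesh ratio. For a general finite dimensional space of smooth functions, uniform local reproductions exist if and only if no nonzero member vanishes to infinite order.
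\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a compact subset of a $d$-dimensional Riemannian manifold $\M$, satisfying an interior cone condition. Let $\varPi$ be a finite dimensional space of smooth functions, and let $\Xi\subset\Omega$ be a finite set with fill distance at most $h$. A \emph{local $\varPi$-reproduction} is a map $a:\Xi\times\Omega\to\R$ with four properties:
\begin{itemize}
\item \emph{reproduction:} $p(z)=\sum_{\xi\in\Xi}a(\xi,z)p(\xi)$ for $p\in\varPi$ and $z\in\Omega$;
\item \emph{stability:} $\sum_{\xi\in\Xi}|a(\xi,z)|\le1+\epsilon$, where $0<\epsilon\le1$;
\item \emph{locality:} $a(\xi,z)=0$ when $\dist(\xi,z)>R(z)$;
\item \emph{regularity:} each $a(\xi,\cdot)$ is smooth.
\end{itemize}
Hangelbroek, Rieger and Wright \cite[Section 4 and Proposition 6.1]{HRW} construct such maps when $\varPi$ obeys a doubling inequality and a Markov inequality. Their principal example is $\PP_m(\M)$, the polynomials of degree at most $m$ restricted to an algebraic manifold $\M\subset\R^N$. Their radius is exponential in the doubling exponent, and for $\PP_m(\M)$ it is at least of order $4^mh/\epsilon$.

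In this article we find the correct radius. If $\M$ is algebraic of degree $k$, we show that one may take
\begin{equation}\label{E_radius}
R(z)=C\left(\frac{\nu h}{\sqrt\epsilon}+\frac{\nu^2h^2}{\epsilon\,(h+\varrho(z))}\right),
\qquad \varrho(z):=\dist(z,\M\setminus\Omega),
\end{equation}
with $\nu=km$. Here $C$ depends only on $d$ and the cone aperture, and the sole restriction is that $R$ stay below a threshold independent of $m$ (Theorem \ref{T_alg}). The maximum of \eqref{E_radius} has the optimal order in $m$ and $\epsilon$, for every $\M$ and every $\Omega$ (Theorem \ref{T_lower}). In addition:
\begin{enumerate}
\item The optimal Lebesgue function is estimated from both sides, down to radii $R\approx mh$, below which it is infinite. It is as large as $\exp(cm^2h/R)$ in a boundary layer of width about $h+m^2h^2/R$, and is bounded outside a layer of comparable width.
\item In the interior, every small radius $R>\vartheta(km+1)h$ with $\vartheta>1$ works, with an explicit Lebesgue constant. In flat space ($k=1$) and on spheres ($k=2$) no small radius below $(km+1)h$ does.
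\item The bounds $\sum_\xi\|\nabla^ja(\xi,z)\|\le C_jh^{-j}$ hold with $C_j$ independent of $m$ and $\epsilon$, and without quasi-uniformity of $\Xi$.
\item For an arbitrary $\varPi\subset C^\infty(\M)$, \eqref{E_radius} holds at small scales whenever $\nu\ge2$ bounds the order of vanishing of the nonzero members of $\varPi$. The existence of such a bound is also necessary (Theorem \ref{T_char}). This covers polynomials on all real-analytic submanifolds, as well as Laplacian eigenspaces.
\end{enumerate}

\subsection{Earlier work}
The passage from norming sets to reproductions comes from \cite{JSW} and \cite{W}. In $\R^d$, Wendland \cite[Theorem 3.14]{W} obtains Lebesgue constant $2$ with radius $Cm^2h$; \eqref{E_radius} improves this away from the boundary. Smooth reproductions are built by partitions of unity in \cite{HR,HRW}, and are used for kernel approximation on manifolds in \cite{HRW2}. The construction of \cite{HRW} rests on the inequalities of \cite{BLMT,FN}; see also \cite{Br}.

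For equispaced points on an interval, the growth $\exp(cm^2h/R)$ is due to Coppersmith and Rivlin \cite{CR}, and its confinement to the ends of the interval to Rakhmanov \cite{Ra}. Other univariate point sets are treated in \cite{APS}, from which we take the idea of moving Chebyshev zeros to get lower bounds.

Three further ideas are borrowed. We apply a cosine inequality at a maximum point, as in the proof of Beurling's sampling theorem in \cite{OU}. Lemma \ref{L_ball} is a quantitative form of the polynomial plank theorem of Glazyrin, Karasev and Polyanskii \cite[Corollary 1.7]{GKP}, and uses their device of a radial multiplier. Finally, controlling an algebraic function by its first Taylor coefficients, through its valency, follows Roytwarf and Yomdin \cite{RY}; Taylor polynomials are used to a related end for smooth functions in \cite{Y}.

\subsection{Outline}
Section \ref{S_back} fixes notation. Section \ref{S_prelim} states the assumptions, reduces the problem to Euclidean polynomials, and estimates these on balls and cones. The general results are in section \ref{S_main}. Section \ref{S_alg} applies them to algebraic manifolds and proves the lower bounds. Appendix \ref{S_app} contains the complex analysis.

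\section{Geometric background}\label{S_back}

\subsection{Charts}
The manifold $\M$ is smooth, connected and without boundary; it need not be compact. Balls are closed: $B(z,r)$ is a geodesic ball and $B_r$ is the ball about $0$ in $\R^d$. We write $\|f\|_A=\sup_A|f|$ and $\PP_n=\PP_n(\R^d)$. For $f$ smooth near $0\in\R^d$, $\hat f_\alpha$ is the Taylor coefficient of $x^\alpha$, $f_j$ is the homogeneous Taylor term of degree $j$, and $S_nf=f_0+\dots+f_n$.

Identify each tangent space isometrically with $\R^d$. We use one of two families of charts $\phi_z$: the exponential maps $\Exp_z$ or, when $\M$ is embedded in $\R^N$, the local inverses of the orthogonal projections onto the tangent planes. For $z$ in a compact set, these are defined on a common ball, have uniformly bounded derivatives of each order, and satisfy $\Exp_z^{-1}\phi_z(x)=x+O(|x|^2)$. So, given $\gamma>1$, for all sufficiently small $r$,
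\begin{equation}\label{E_chart}
\phi_z\text{ is $\gamma$-bi-Lipschitz on }B_r,\qquad B(z,r/\gamma)\subset\phi_z(B_r)\subset B(z,\gamma r).
\end{equation}

\subsection{The optimal Lebesgue function}
If $X$ is finite and a linear functional on $\varPi$ satisfies $|\lambda p|\le K\|p\|_X$, then by the Hahn--Banach theorem $\lambda p=\sum_{\xi\in X}a_\xi p(\xi)$ with $\sum|a_\xi|\le K$. We refer to this as \emph{duality}. Call a subset of $\Omega$ \emph{$h$-dense} if it meets $B(x,h)$ for each $x\in\Omega$, and define
\[
\Lambda(z,R,h):=\sup_\Xi\ \sup\bigl\{|p(z)|:\ p\in\varPi,\ \|p\|_{\Xi\cap B(z,R)}\le1\bigr\},
\]
where $\Xi$ ranges over the finite $h$-dense subsets of $\Omega$. By duality, this is the best stability constant that can be guaranteed for a reproduction at $z$ of radius $R$.

\subsection{Three classical inequalities}
Let $T_n$ be the Chebyshev polynomial. For a convex body $K=-K$, $\lambda\ge1$ and $P\in\PP_n$, Chebyshev's inequality on lines through $0$ gives
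\begin{equation}\label{E_cheb}
\|P\|_{\lambda K}\le T_n(\lambda)\|P\|_K\le(2\lambda)^n\|P\|_K.
\end{equation}

If $q$ is univariate of degree at most $n$ and $\|q\|_{[-1,1]}\le1$, Bernstein's inequality states that $|q(\cos(a+ib))|\le e^{n|b|}$. In particular $|q|\le3^n$ on the unit disk. Applying this on lines, or in each variable on a cube, gives
\begin{equation}\label{E_coef}
\|P_j\|_{B_r}\le3^n\|P\|_{B_r},\qquad r^{|\alpha|}|\hat P_\alpha|\le C(d)^n\|P\|_{B_r}\qquad(P\in\PP_n).
\end{equation}
Also $|\cos(a+ib)-\cos\theta|\ge\frac12|b|(\sin^2\theta+b^2)^{1/2}$. Hence, if $|q|\le1$ on an interval of length between $\frac12$ and $2$ which contains $[x-\tau,x+\tau]$, $\tau\ge0$, then with an absolute constant $C$
\begin{equation}\label{E_bern}
|q(\zeta)|\le\exp\bigl(Cnu/\sqrt{\tau+u}\bigr)\qquad\text{for }\zeta\in\C,\ |\zeta-x|\le u.
\end{equation}

Finally, let $F$ be entire of exponential type at most $\sigma$, and real and bounded on $\R$. Then $(F')^2+\sigma^2F^2\le\sigma^2\|F\|_\R^2$ on $\R$ \cite[Section 11.4]{Boas}. Consequently
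\begin{equation}\label{E_cos}
|F(0)|=\|F\|_\R\quad\Longrightarrow\quad|F(s)|\ge\|F\|_\R\cos(\sigma s)\ \text{ for }\sigma|s|\le\pi/2.
\end{equation}

\section{Taylor domination and preliminary results}\label{S_prelim}

\subsection{Assumptions on the domain and the function space}
For a unit vector $v$ let $\CC(r,\omega,v)=\{x\in B_r:x\cdot v\ge|x|\cos\omega\}$.

\begin{assumption}\label{A_cone}
The set $\Omega\subset\M$ is compact, and there are $r^\flat>0$ and $0<\omega<\pi/2$ such that each $z\in\Omega$ has a direction $v$ with $\Exp_z(\CC(r^\flat,\omega,v))\subset\Omega$.
\end{assumption}

It follows that $\phi_z(\CC(r,\omega/2,v))\subset\Omega$ for small $r$. We allow $\Omega=\M$, in which case $\varrho\equiv\infty$.

\begin{assumption}\label{A_space}
The space $\varPi\subset C^\infty(\M)$ is finite dimensional, and $\nu\ge2$ is an integer. Writing $f=p\circ\phi_z$ and $\mu(f)=\max_{j\le\nu}\|f_j\|_{B_1}$, one of the following holds.
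\begin{itemize}
\item[(F)] For all $z\in\Omega$ and all nonzero $p\in\varPi$, $\mu(f)>0$.
\item[(A)] There is $H\ge1$ such that for all $z\in\Omega$ and $p\in\varPi$, $f=\sum_jf_j$ on $B_{1/(2H)}$ and $\|f_j\|_{B_1}\le H^j\mu(f)$ for $j>\nu$.
\end{itemize}
\end{assumption}

Condition (F) says that orders of vanishing are at most $\nu$. Condition (A) is a quantitative analytic version, which will give uniformity in $m$.

\emph{From now on $C$ and $c$ denote positive constants depending only on $d$ and $\omega$. Thresholds $r_0\le1$ may depend on $\M$ and $\Omega$, and also on $\varPi$ and $\nu$ in case \textup{(F)}. In case \textup{(A)} they depend on $\varPi$ and $\nu$ only through $H$.}

In both cases there is $H_1\ge1$ with
\begin{equation}\label{E_taylor}
|f(x)-S_nf(x)|\le H_1^n|x|^{n+1}\mu(f)\qquad(|x|\le1/H_1,\ \ \nu\le n\le2\nu).
\end{equation}
In case (A), sum the series and take $H_1=2H^2$. In case (F), compactness gives $\|p\|\le C_\varPi\,\mu(f)$ uniformly in $z$, for any fixed norm on $\varPi$, and Taylor's theorem applies.

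The next lemma transfers estimates from $\PP_n$ to $\varPi$. An exponentially large norming constant is harmless in it.

\begin{lemma}\label{L_transfer}
Suppose Assumption \ref{A_space} holds. Given $1<\gamma\le2$ and $A\ge1$, there is $r_0$ with the following property. Let $n=\lfloor\gamma\nu\rfloor$, $r\le r_0$, and let the finite set $X\subset B_r$ satisfy
\[
\|P\|_{B_r}\le A^n\|P\|_X\quad\text{and}\quad|P(0)|\le L\|P\|_X\qquad\text{for all }P\in\PP_n.
\]
If $z\in\Omega$, $p\in\varPi$, and $f=p\circ\phi_z$ has $\|f\|_X\le1$, then $\|S_nf\|_X\le2$ and $|f(0)|\le1+\gamma(L-1)$.
\end{lemma}

\begin{proof}
Put $P=S_nf$ and $\eta=\gamma-1$. By \eqref{E_coef}, $\mu(f)\le(3A)^nr^{-\nu}\|P\|_X$. Since $n+1-\nu\ge n(1-1/\gamma)$, \eqref{E_taylor} gives, for $x\in B_r$ and small $r_0$,
\[
|f(x)-P(x)|\le\bigl(3AH_1r^{1-1/\gamma}\bigr)^n\frac{|x|^2}{r^2}\|P\|_X\le\frac\eta2\,\frac{|x|^2}{r^2}\|P\|_X.
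\]
Thus $\|P\|_X\le2$ and $|f-P|\le\eta|x|^2/r^2$. We may assume $f(0)\ge0$. As $n\ge2$, the polynomial $P+\eta(1-|x|^2/r^2)$ lies in $\PP_n$, and its modulus is at most $1+\eta$ on $X$. Hence $f(0)+\eta\le(1+\eta)L$.
\end{proof}

\subsection{Polynomials on a ball}

\begin{lemma}\label{L_ball}
Let $n\ge1$ and $r>(n+1)h$, and let $X\subset B_r$ be a finite set with a point within distance $h$ of each point of $B_{r-h}$. Put $L=\sec\frac{\pi(n+1)h}{2r}$. Then every $P\in\PP_n$ satisfies
\[
|P(0)|\le L\|P\|_X\qquad\text{and}\qquad\|P\|_{B_r}\le10^nL\|P\|_X.
\]
\end{lemma}

\begin{proof}
Scale so that $r=n+1$. Then $h<1$ and $L=\sec(\pi h/2)$. Let $q_0(s)=\prod_{j=1}^n(s+n+1-2j)$. For a suitable constant $b\ne0$,
\[
w(s):=\frac{b\cos(\pi(s+n)/2)}{q_0(s)}=\prod_{j\ge0}\Bigl(1-\frac{s^2}{(n+1+2j)^2}\Bigr).
\]
This function is even and entire of type $\pi/2$, and $0\le w\le1$ on $[0,n+1]$. Put $F(x)=P(x)w(|x|)$ and $M=\|F\|_{B_n}$.

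Let $q$ be the restriction of $P$ to a line through $0$. At the $n+1$ points $-n,-n+2,\dots,n$, the polynomial $q_0$ alternates in sign and $|q|\le M|q_0/b|$. By Lagrange's formula the same inequality holds for $|s|\ge n$, so $|qw|\le M$ there. Hence $|F|$ attains its maximum over $\R^d$ at some $x^*\in B_n$.

Take $\xi\in X$ with $|\xi-x^*|\le h$. Because $w$ is even, $F$ is entire of type at most $\pi/2$ along every line. By \eqref{E_cos}, $M/L\le|F(\xi)|\le\|P\|_X$. Since $|P(0)|\le M$, the first claim follows. For the second, $\sum_j(n+1+2j)^{-2}\le1/(2n)$ and $\log(1-y)\ge-4y/3$ on $[0,\frac14]$ give $w\ge e^{-n/6}$ on $[0,n/2]$. So $\|P\|_{B_{n+1}}\le8^ne^{n/6}M\le10^nM$ by \eqref{E_cheb}.
\end{proof}

\subsection{Polynomials on a cone}
We begin with a scattered, multivariate counterpart of Rakhmanov's bound.

\begin{lemma}\label{L_cube}
Let $Q=[-1,1]^d$, and let $X\subset Q$ be finite and $\delta$-dense in $Q$ for the maximum norm. If $\sigma:=25dn\delta\in(0,1]$, then $\|P\|_{(\cos\sigma)Q}\le2\|P\|_X$ for all $P\in\PP_n$.
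\end{lemma}

\begin{proof}
Write $\cos\theta=(\cos\theta_1,\dots,\cos\theta_d)$. Let $M=\|P\|_{(\cos\sigma)Q}>0$ be attained at $\cos\theta^0$, with $\theta^0\in[\sigma,\pi-\sigma]^d$. Since $T_l(\sec u)=\cosh(l\int_0^u\sec)$, we have $\cosh(lu)<T_l(\sec u)<\cosh(2lu)$ for $0<u\le1$. So $\|P\|_Q\le M\cosh(2n\sigma)$ by \eqref{E_cheb}. The function
\[
w(s)=T_{8n}\Bigl(\frac{\cos(s/2)}{\cos(\sigma/4)}\Bigr)\Big/\,T_{8n}\bigl(\sec(\sigma/4)\bigr)
\]
is a trigonometric polynomial of degree $4n$ with $|w|\le w(0)=1$, and $|w(s)|<1/\cosh(2n\sigma)$ for $\sigma/2\le|s|\le\pi$.

Put $F(\theta)=P(\cos\theta)\prod_iw(\theta_i-\theta_i^0)$. Then $|F(\theta^0)|=M$, whereas $|F(\theta)|<M$ if some $\theta_i-\theta^0_i$ is at distance at least $\sigma/2$ from $2\pi\Z$. So $|F|$ attains its global maximum at a point $\theta^*\in[\sigma/2,\pi-\sigma/2]^d$. Choose $\theta\in[0,\pi]^d$ with $\cos\theta\in X$ within $\delta$ of $\cos\theta^*$. By concavity of the sine,
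\[
\delta\ge|\cos\theta_i-\cos\theta_i^*|\ge\tfrac12|\theta_i-\theta_i^*|\sin\theta_i^*\ge\tfrac\sigma5|\theta_i-\theta_i^*|.
\]
As $F$ has degree at most $5n$ in each variable, $s\mapsto F(\theta^*+s(\theta-\theta^*))$ has type at most $25dn\delta/\sigma=1$. By \eqref{E_cos}, $M\cos1\le|F(\theta)|\le\|P\|_X$.
\end{proof}

\begin{lemma}\label{L_cone}
There are $C_1,c_1>0$, depending only on $d$ and $\omega$, with the following property. Let $n\ge2$, $r\ge C_1nh$ and $0\le t\le r$, and set
\[
D=\CC(r,\omega/2,v)\cup B_t,\qquad\Delta=\sqrt{rt}/n+r/n^2.
\]
Let the finite set $X\subset D$ meet every ball of radius $h$ contained in $D$, and let $P\in\PP_n$ have $\|P\|_X\le1$. Then:
\begin{enumerate}
\item[(i)] $\|P\|_{B_r}\le C^n$ and $|P(0)|\le\exp(Cn^2h/r)$;
\item[(ii)] if $h\le c_1\Delta$, then $|\hat P_\alpha|\le C(C/\Delta)^{|\alpha|}$ for all $\alpha$;
\item[(iii)] if $h\le c_1\Delta$ and $t\ge2h$, then $|P(0)|\le1+C(h/\Delta)^2$.
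\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $r=1$. Fix a basis $u_1,\dots,u_d$ in $\CC(\frac1{2d},\frac\omega4,v)$, determined by $d$ and $\omega$ up to an orthogonal map. Put $Uy=\sum y_iu_i$, $\tau=t\sin(\omega/4)$ and $K=[-\tau,1]^d$.

We claim $UK\subset D$. Separating the positive and negative coordinates of $y\in K$ gives $Uy=x^+-x^-$ with $x^+\in\CC(\frac12,\frac\omega4,v)$ and $|x^-|\le\tau/2$. If $|x^+|\le t/2$, then $Uy\in B_t$. Otherwise $|x^-|<|x^+|\sin(\omega/4)$, so $Uy$ makes an angle at most $\omega/4$ with $x^+$ and lies in $\CC(1,\omega/2,v)$.

The image of each subcube of $K$ of side $Ch$ contains a ball of radius $h$, hence a point of $X$. If $C_1$ is large, Lemma \ref{L_cube}, rescaled to $K$, yields
\begin{equation}\label{E_core}
|P\circ U|\le2\ \text{ on }[s-\tau,\tfrac34]^d,\qquad\text{where } s=Cn^2h^2\le\tfrac14.
\end{equation}
Now \eqref{E_cheb} gives $\|P\|_{B_1}\le C^n$. Applying \eqref{E_bern} in each variable, with $x=u=s$, gives
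\begin{equation}\label{E_two}
|P(0)|\le2\exp(Cn^2h).
\end{equation}

Suppose $h\le c_1\Delta$. For small $c_1$ we have $s\le\tau/2+n^{-2}$. The point $x=\max(0,s-\tau/2)$ then satisfies $x\le n^{-2}\le\Delta$ and $[x-\tau/2,x+\tau/2]\subset[s-\tau,\frac34]$. Since $n\Delta\le C\sqrt{\tau+\Delta}$, applying \eqref{E_bern} in each variable with $u=2\Delta$ bounds $P\circ U$ by $C$ on the polydisk of radius $\Delta$ about $0$. So $|P|\le C$ on the polydisk of radius $c\Delta$, and Cauchy's estimates give (ii). After decreasing $c_1$, we get for $|x|\le Ch$
\begin{equation}\label{E_local}
|P(x)-P(0)|\le Ch/\Delta,\qquad|P(x)-S_1P(x)|\le C(h/\Delta)^2.
\end{equation}

If $t\ge2h$, then for each unit vector $e$ the ball of radius $h$ about $he$ contains a point $\xi\in X\cap B_{2h}$, and $\xi\cdot e\ge0$. So $0$ lies in the convex hull of $X\cap B_{2h}$. Averaging the second bound in \eqref{E_local} gives (iii).

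It remains to remove the factor $2$ from \eqref{E_two}. If $n^2h>c_1$, it is absorbed in the exponent. Otherwise $h\le c_1\Delta$. The cone contains a point of $X$ within $Ch$ of $0$, so \eqref{E_local} gives $|P(0)|\le1+Cn^2h$.
\end{proof}

\section{Main result: sharp local \texorpdfstring{$\varPi$}{Pi}-reproductions}\label{S_main}

\subsection{Reproduction of point evaluation}
For $z\in\Omega$ and $R>0$ put
\begin{equation}\label{E_Delta}
t=\min(R,\varrho(z)),\qquad\Delta_\nu=\frac{\sqrt{Rt}}\nu+\frac R{\nu^2}.
\end{equation}

\begin{theorem}\label{T_main}
Suppose Assumptions \ref{A_cone} and \ref{A_space} hold. There are $C$ and $r_0$ such that for $z\in\Omega$ and $C\nu h\le R\le r_0$,
\begin{enumerate}
\item[(a)] $\log\Lambda(z,R,h)\le C\nu^2h/R$;
\item[(b)] $\log\Lambda(z,R,h)\le C(h/\Delta_\nu)^2$ if $t\ge C(h+\nu^2h^2/R)$.
\end{enumerate}
Moreover, for each $\vartheta>1$ there is a threshold $r_0(\vartheta)$ such that
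\begin{enumerate}
\item[(c)] $\displaystyle\Lambda(z,R,h)\le\sec\frac{\pi\vartheta(\nu+1)h}{2R}$ whenever $\vartheta(\nu+1)h<R\le\min(r_0(\vartheta),\varrho(z))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b) take $\gamma=2$, $n=2\nu$, $r=R/2$ and $D=\CC(r,\omega/2,v)\cup B_{t/2}$. For small $R$, $\phi_z(D)\subset\Omega\cap B(z,R)$. By \eqref{E_chart} on $B_{4R}$, the set $X=D\cap\phi_z^{-1}(\Xi)$ meets each ball of radius $2h$ in $D$. So Lemma \ref{L_cone} applies with $2h$ and $t/2$ in place of $h$ and $t$, and its $\Delta$ is at least $\Delta_\nu/8$. Part (i) verifies the hypotheses of Lemma \ref{L_transfer} with $A=C$ and $L=\exp(C\nu^2h/R)$. Under the condition in (b), part (iii) allows $L=1+C(h/\Delta_\nu)^2$. In either case $\Lambda\le2L-1\le L^2$.

For (c) take $\gamma=\min(2,\vartheta^{1/4})$, $n=\lfloor\gamma\nu\rfloor$, $r=R/\gamma$ and $X=B_r\cap\phi_z^{-1}(\Xi)$. Put $\beta=\vartheta(\nu+1)h/R<1$. Since $\phi_z(B_r)\subset B(z,R)\subset\Omega$, each point of $B_{r-\gamma h}$ is within $\gamma h$ of $X$. Also $(n+1)\gamma h/r\le\beta/\gamma$. By Lemma \ref{L_ball}, Lemma \ref{L_transfer} applies with $A=10\sec\frac\pi{2\gamma}$ and $L=\sec\frac{\pi\beta}{2\gamma}$. By convexity of the secant, $1+\gamma(L-1)\le\sec\frac{\pi\beta}2$.
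\end{proof}

\subsection{Regularity and reproduction of derivatives}

\begin{theorem}\label{T_smooth}
Suppose Assumptions \ref{A_cone} and \ref{A_space} hold. There are $C$ and $r_0$ with the following property. Let $0<\epsilon\le1$, let $\Xi\subset\Omega$ be finite and $h$-dense, and suppose the radius \eqref{E_radius} satisfies $R(z)\le r_0$ on $\Omega$. Then there is a local $\varPi$-reproduction $a$ with stability constant $1+\epsilon$ and radius $R(z)$. For all $j\ge1$, $z\in\Omega$ and $p\in\varPi$,
\[
\sum_{\xi\in\Xi}p(\xi)\nabla^ja(\xi,z)=\nabla^jp(z),\qquad\sum_{\xi\in\Xi}\|\nabla^ja(\xi,z)\|\le C_jh^{-j}.
\]
The constants $C_j$ depend only on $j$, $\M$, $\Omega$ and, in case \textup{(F)}, on $\varPi$ and $\nu$.
\end{theorem}

\begin{proof}
For $y\in\Omega$ let $R_y$ be the radius \eqref{E_radius} with a large constant $\kappa=\kappa(d,\omega)$ in place of $C$. Let $\Xi_y=\Xi\cap B(y,R_y)$, and let $\Delta$ be the quantity $\Delta_\nu$ for $y$ and $R_y$. Set $l=1$ if $\varrho(y)<8dh$, and $l=2$ otherwise. In the first case $\Delta\ge R_y/\nu^2\ge\kappa h/(9d\epsilon)$. In the second, $\Delta^2\ge R_y\min(R_y,\varrho(y))/\nu^2\ge\kappa h^2/(2\epsilon)$. Thus
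\begin{equation}\label{E_small}
(h/\Delta)^l\le9d\epsilon/\kappa.
\end{equation}

\emph{Step 1: the Taylor remainder.} We construct smooth functions $e_\xi$ on $B_{6dh}$ such that, for all $p\in\varPi$ and $f=p\circ\phi_y$,
\begin{equation}\label{E_rem}
f-S_{l-1}f=\sum_{\xi\in\Xi_y}p(\xi)e_\xi,\qquad\sum_{\xi\in\Xi_y}|D^\beta e_\xi|\le K_\beta(h/\Delta)^lh^{-|\beta|}.
\end{equation}
Here $K_0$ depends only on $d$ and $\omega$, and the other $K_\beta$ have the dependence allowed for $C_{|\beta|}$.

Let $n=2\nu$, $r=R_y/2$ and $\|p\|_{\Xi_y}\le1$. With $X$ as in the proof of Theorem \ref{T_main}(a), Lemma \ref{L_transfer} gives $\|S_nf\|_X\le2$. So Lemma \ref{L_cone} and \eqref{E_coef} give $\mu(f)\le C^nr^{-\nu}$ and
\begin{equation}\label{E_fhat}
|\hat f_\alpha|\le C(C/\Delta)^{|\alpha|}\qquad(|\alpha|\le n).
\end{equation}

In case (A), for $j>n$ we have $\|f_j\|_{B_r}\le H^jC^nr^{j-\nu}\le(CH\sqrt r)^j\le1$. By \eqref{E_coef} and $\Delta\le2r$, \eqref{E_fhat} then holds for all $\alpha$. By duality, $\hat f_\alpha=\sum_\xi b_{\alpha,\xi}p(\xi)$ with $\sum_\xi|b_{\alpha,\xi}|\le C(C/\Delta)^{|\alpha|}$. Put $e_\xi=\sum_{|\alpha|\ge l}b_{\alpha,\xi}x^\alpha$. For large $\kappa$ these series converge geometrically, by \eqref{E_small}, and \eqref{E_rem} follows.

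In case (F), treat the terms with $l\le|\alpha|\le n$ in the same way. For the rest, expand $p=\sum b_i(p)p_i$ in a fixed basis. Then $f-S_nf=\sum b_i(p)E_i$, where $E_i$ is the corresponding Taylor remainder of $p_i\circ\phi_y$. We have $|b_i(p)|\le C_\varPi R_y^{-\nu}$ and $|D^\beta E_i|\le C_{\varPi,\beta}h^{n+1-|\beta|}$ on $B_{6dh}$. Represent each $b_i$ by duality. Since $R_y^{-\nu}h^{n+1}\le h(h/\Delta)^2$, we obtain \eqref{E_rem}. For small $r_0$, the spare factor $h$ removes the dependence of $K_0$ on $\varPi$.

\emph{Step 2: a local formula.} If $l=1$, choose $x_0\in B_{2h}\cap\phi_y^{-1}(\Xi)$ and put $Ig=g(x_0)$. If $l=2$, take a regular simplex centered at $0$ with inradius $4h$. Its vertices have norm $4dh$, so $\phi_y$ maps them into $\Omega$, and we can choose $x_0,\dots,x_d\in\phi_y^{-1}(\Xi)$ within $2h$ of them. Comparing support functions shows that the convex hull of the $x_i$ contains $B_{2h}$. Let $I$ be affine interpolation at these points.

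In both cases $I$ reproduces $\PP_{l-1}$, its nodes lie in $B_{6dh}\cap\phi_y^{-1}(\Xi_y)$, and its cardinal functions are affine, nonnegative on $B_{2h}$, and sum to $1$. The identity
\[
f=If+\sum_{\xi\in\Xi_y}p(\xi)\,(e_\xi-Ie_\xi)
\]
defines smooth coefficients $a_y(\xi,\cdot)$ which reproduce $\varPi$ on $B(y,h)\subset\phi_y(B_{2h})$. By \eqref{E_small} and \eqref{E_rem}, $\sum_\xi|a_y|\le1+2K_0(h/\Delta)^l\le1+\epsilon$ for large $\kappa$, and $\sum_\xi\|\nabla^ja_y\|\le C_jh^{-j}$.

\emph{Step 3: gluing.} Let $y$ run over a maximal $h/4$-separated subset of $\Omega$. The balls $B(y,h)$ have bounded overlap. Normalizing bump functions supported in their interiors gives $\psi_y\ge0$ with $\sum\psi_y=1$ near $\Omega$ and $\|\nabla^j\psi_y\|\le C_jh^{-j}$. Then $a=\sum_y\psi_ya_y$ reproduces $\varPi$ on a neighborhood of $\Omega$ and satisfies the stated bounds. If $z\in\Omega\cap B(y,h)$, then $h+\varrho(z)\le2(h+\varrho(y))$, so $R_y\le2R_z$. Hence $a(\cdot,z)$ is supported in $B(z,3R_z)$, and we take $C=3\kappa$.
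\end{proof}

\subsection{A necessary and sufficient condition}
The construction of \cite{HRW} is uniform over domains with given cone parameters. We can identify exactly the smooth spaces for which such a conclusion holds.

\begin{theorem}\label{T_char}
Let $\M$ be compact and let $\varPi\subset C^\infty(\M)$ be finite dimensional. The following are equivalent.
\begin{enumerate}
\item[(i)] No nonzero $p\in\varPi$ vanishes to infinite order at a point.
\item[(ii)] There are constants $K_j$ such that for all $p\in\varPi$, $z\in\M$, $j\ge1$ and small $r$,
\[
\|p\|_{B(z,2r)}\le K_0\|p\|_{B(z,r)},\qquad\|\nabla^jp\|_{B(z,r)}\le K_jr^{-j}\|p\|_{B(z,r)}.
\]
\item[(iii)] For each $\omega$ there are $K,\kappa\ge1$ and $r_1>0$ such that $\Lambda(z,\kappa h,h)\le K$ whenever $\Omega$ satisfies Assumption \ref{A_cone} with aperture $\omega$, $z\in\Omega$, and $\kappa h\le\min(r_1,r^\flat)$.
\end{enumerate}
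\end{theorem}

\begin{proof}
Take $\phi_z=\Exp_z$ and assume (i). The pairs $(z,p)$ with $\|p\|=1$ and $S_j(p\circ\phi_z)=0$ form a decreasing sequence of compact sets with empty intersection. So (F) holds on all of $\M$ for some $\nu$. Theorem \ref{T_main}(a) gives (iii), because every smallness condition in its proof, other than $R\le r^\flat$, is uniform over $\M$. Also $\|p\|\le C_\varPi r^{-\nu}\|S_\nu f\|_{B_r}$, so Taylor's theorem gives
\[
\|D^\beta(f-S_\nu f)\|_{B_{2r}}\le C_{\varPi,\beta}\,r^{1-|\beta|}\|S_\nu f\|_{B_r}\qquad\text{for all }\beta.
\]
For small $r$ this implies $\|S_\nu f\|_{B_r}\le2\|f\|_{B_r}$, and (ii) follows from the same inequalities for $\PP_\nu$.

Assume (iii). A small geodesic ball $\Omega=B(y,r)$ satisfies Assumption \ref{A_cone} with $\omega=\pi/6$ and $r^\flat=r/2$. Take $h=r/(2\kappa)$ and an $h$-dense $\Xi$ inside $B(y,r-h/2)$. This gives $\|p\|_{B(y,r)}\le K\|p\|_{B(y,\lambda r)}$ for all small $r$, with $\lambda=1-1/(4\kappa)$. Condition (ii) gives such an inequality with $\lambda=\frac12$. By iteration, if $p$ vanishes to infinite order at $y$, it vanishes near $y$. The set of such $y$ is therefore open and closed, and (i) follows.
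\end{proof}

\begin{remark}
Thus, for smooth spaces, the Markov inequalities in \cite[Assumptions 1 and 3]{HRW} follow from doubling. (The nonsmooth part of \cite{HRW} also allows $\varPi\subset C^1(\M)$, which we do not treat.) Condition (i) holds for every space of real-analytic functions. It holds for finite sums of Laplace--Beltrami eigenspaces too: if $p$ vanishes to infinite order at a point, so does each eigencomponent, being a polynomial in the Laplacian applied to $p$, and Aronszajn's strong unique continuation theorem applies.
\end{remark}

\begin{remark}
For polynomials, smoothness of $\M$ is not enough, even with $\Omega=\M$. Let $\psi$ be a bump function supported in $B_1$ with $\psi(0)=1$, and let $\M\subset\R^{d+1}$ agree near $0$ with the graph of $\sum_{j\ge3}e^{-j^2}\psi(4^j(x-2^{-j}e_1))$. For large $j$ and $h=2\cdot4^{-j}$, an $h$-dense set can avoid the $j$th bump. The last coordinate then vanishes at all nodes within $2^{-j-2}$ of the center of that bump, but not at the center. So no radius $\kappa h$ works.
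\end{remark}

\section{Application to algebraic manifolds}\label{S_alg}

\subsection{Upper bounds}
By an \emph{algebraic manifold of degree $k$} we mean a connected, embedded, real-analytic $d$-manifold $\M\subset\R^N$ contained in an algebraic set $V\subset\C^N$ of pure dimension $d$ and degree $k$. This includes the manifolds of \cite{HRW}, which are cut out by $N-d$ polynomials with Jacobian of full rank; there $k$ is at most the product of the degrees. We use the charts given by orthogonal projection. The following lemma is proved in Appendix \ref{S_app}.

\begin{lemma}\label{L_alg}
If $\M$ is algebraic of degree $k$ and $\Omega\subset\M$ is compact, there is $H$ such that, for every $m\ge2$, $\PP_m(\M)$ satisfies \textup{(A)} with $\nu=km$.
\end{lemma}

Since $H$ does not depend on $m$, section \ref{S_main} gives the following.

\begin{theorem}\label{T_alg}
Let $\M$ be algebraic of degree $k$, and let $\Omega$ satisfy Assumption \ref{A_cone}. For every $m\ge2$, Theorems \ref{T_main} and \ref{T_smooth} hold for $\varPi=\PP_m(\M)$ with $\nu=km$. The constant $C$ depends only on $d$ and $\omega$, while $r_0$, $r_0(\vartheta)$ and $C_j$ are independent of $m$, $\epsilon$, $h$ and $\Xi$.
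\end{theorem}

\subsection{Lower bounds}
Let $\M\subset\R^N$ now be any smooth embedded manifold, and let $t$ be as in \eqref{E_Delta}. Call $z\in\Omega$ \emph{$R$-exposed} if there is $y\in\M$ with
\begin{equation}\label{E_exposed}
|z-y|\le R+t,\qquad|x-y|\ge R\ \text{ for all }x\in\Omega\cap B(z,R).
\end{equation}
For small $R$ this holds in each of the following situations.
\begin{itemize}
\item $\varrho(z)\ge R$. Take any $y$ with $|z-y|=2R$.
\item $\Omega$ has $C^2$ boundary and $z$ is arbitrary. If $\varrho(z)<R$, take $y$ at Euclidean distance $R$ from the nearest boundary point, in the direction of the outer normal.
\item $\Omega\ne\M$ is arbitrary, $y\in\M$ is at Euclidean distance $R$ from $\Omega$, and $z$ is a point of $\Omega$ nearest to $y$. Here $t=0$.
\end{itemize}

\begin{theorem}\label{T_lower}
Let $\Omega\subset\M$ satisfy Assumption \ref{A_cone}. There are $c$ and $r_0=r_0(\M,\Omega)$ such that for $m\ge2$, $\varPi=\PP_m(\M)$, $z\in\Omega$ and $h,R\le r_0$:
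\begin{enumerate}
\item[(a)] $\Lambda(z,R,h)=\infty$ if $R\le cmh$.
\end{enumerate}
If $R\ge mh$ and $z$ is $R$-exposed, then
\begin{enumerate}
\item[(b)] $\log\Lambda(z,R,h)\ge c\min\bigl(1,(h/\Delta_m)^2\bigr)$;
\item[(c)] $\log\Lambda(z,R,h)\ge cm^2h/R$ if $t\le c(h+m^2h^2/R)$.
\end{enumerate}
\end{theorem}

So on an algebraic manifold, at exposed points, Theorem \ref{T_main}(a) is sharp inside the boundary layer and Theorem \ref{T_main}(b) is sharp outside it, up to constants depending on $d$, $\omega$ and $k$. In particular, stability $1+\epsilon$ throughout $\Omega$ requires a radius of at least $cm^2h/\epsilon$ if $\Omega\ne\M$, and at least $cmh/\sqrt\epsilon$ if $\Omega=\M$. We do not claim pointwise sharpness at reentrant corners.

\begin{proof}
By the cone condition, for each $x\in\Omega$ the set $\Omega\cap B(x,h/2)$ contains a ball of radius $c_0h$, with $c_0=c_0(\omega)\le\frac12$. In particular, an $h$-dense set can avoid $B(z,c_0h/2)$. If $R\le c_0h/2$ this gives $\Lambda=\infty$, so we may assume $\delta:=c_0h/(8R)<\frac14$.

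\emph{Reduction to one variable.} For (a) take $y\in\M$ with $|z-y|=2R$; otherwise take $y$ from \eqref{E_exposed}. Put
\[
u(x)=\frac{|x-y|^2-R^2}{8R^2},\qquad\tau=u(z)\le\tfrac38,\qquad n=\lfloor m/2\rfloor.
\]
In (b) and (c), $\tau\le t/R$. On $\Omega\cap B(z,R)$ we have $0\le u\le1$ and, since short chords are nearly tangent, $\|\nabla u\|\ge1/(8R)$. Following the gradient from the center shows that $u$ maps any ball of radius $c_0h$ in $\Omega\cap B(z,R)$ onto an interval of length at least $\delta$.

Call $Y\subset[0,1]$ \emph{admissible} if it meets each closed subinterval of length $\delta$. Then $\{x\in\Omega:x\notin B(z,R)\text{ or }u(x)\in Y\}$ is $h/2$-dense, and so contains a finite $h$-dense set. Taking $p=q\circ u$, we conclude that $\Lambda\ge|q(\tau)|$ whenever $\deg q\le n$ and $\|q\|_Y\le1$.

(a) The set $Y=[0,1]\cap(\tau+\delta(\Z+\frac12))$ is admissible, omits $\tau$, and has at most $2/\delta$ points. For small $c$ we have $2/\delta\le n$, so some $q$ vanishes on $Y$ but not at $\tau$.

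(b) For $m\le3$, use $p=1-|x-z|^2/R^2$ and a set $\Xi$ avoiding $B(z,c_0h/2)$. For $m\ge4$ put
\[
l=\Bigl\lfloor\frac{n+2}4\Bigr\rfloor,\qquad\lambda=\frac{\sqrt\tau}l+\frac1{l^2}\le\frac{C\Delta_m}R,\qquad F(\theta)=\Bigl(\frac{\sin l\theta}{l\sin\theta}\Bigr)^4.
\]
Write $s=\sin^2\theta$ and $\tau=\sin^2\theta_0$ with $\theta,\theta_0\in[0,\pi/2]$. Then $G(s)=F(\theta-\theta_0)+F(\theta+\theta_0)$ is a polynomial of degree at most $2l-2$, nonnegative on $[0,1]$, and
\[
\int_0^1G=\int_{-\pi/2}^{\pi/2}F(\theta)\,|\sin2(\theta+\theta_0)|\,d\theta\le2\int_{-\pi/2}^{\pi/2}F(\theta)(\sqrt\tau+|\theta|)\,d\theta\le C\lambda.
\]
Since $s-\tau=\sin(\theta-\theta_0)\sin(\theta+\theta_0)$ and $\theta_0\le\pi/4$, the condition $|s-\tau|\le c\lambda$ forces $|\theta-\theta_0|\le1/l$, and hence $G(s)\ge c$. So $g(s)=\int_\tau^sG\big/\int_0^1G$ satisfies $c\min(1,\delta/\lambda)\le|g|\le1$ on the admissible set $\{s\in[0,1]:|s-\tau|\ge\delta/2\}$. A multiple of $1-g^2$, which has degree at most $4l-2\le n$, gives (b).

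(c) Here $\tau\le c'(\delta+n^2\delta^2)$, where $c'$ is as small as we wish. If $n^2\delta\le100$, then $\tau\le\delta/2$. The Chebyshev polynomial of the admissible interval $[\delta,1]$ gives $\Lambda\ge T_n(1+\delta)\ge1+n^2\delta$, which suffices.

Otherwise put $J=\lfloor n^2\delta/100\rfloor$. Then $1\le J\le n$, and $\tau\le J^2/(8n^2)$ for small $c'$. Write $T_n(1-2s)=\prod_{j=1}^n(1-s/s_j)$, where
\[
\frac{j^2}{4n^2}\le s_j=\sin^2\frac{(2j-1)\pi}{4n}\le\frac{3j^2}{n^2}.
\]
Let $y_1<y_2<\cdots$ be the points of $\tau+\frac\delta2(\Z+\frac12)$ in $[\delta/2,\infty)$. Then $y_j\ge j\delta/2>s_j$ for $j\le J$. Therefore
\[
q(s)=\prod_{j\le J}\frac{y_j-s}{s_j}\prod_{j>J}\Bigl(1-\frac s{s_j}\Bigr)
\]
satisfies $|q(s)|\le|T_n(1-2s)|\le1$ on the admissible set $[0,1]\cap\{y_1,y_2,\dots\}$. The $j$th smallest of the distances $|y_i-\tau|$ is at least $j\delta/8$, and $\tau/s_j\le J^2/(2j^2)$. Hence
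\[
|q(\tau)|\ge\prod_{j\le J}\frac{n^2\delta}{24j}\cdot\exp\Bigl(-\sum_{j>J}\frac{J^2}{j^2}\Bigr)\ge(4/e)^J.
\]
Since $J\ge n^2\delta/200\ge cm^2h/R$, this proves (c).
\end{proof}

\begin{remark}[The interior threshold]
The radius $(km+1)h$ in Theorem \ref{T_main}(c) cannot be lowered for $k=1,2$, and its leading constant cannot be lowered for any $k$. Let $R<\varrho(z)$ be small. In each example below, a polynomial with $p(z)\ne0$ vanishes on a set which, together with $\Omega\setminus B(z,R)$, is $h'$-dense for some $h'<h$. So $\Lambda(z,R,h)=\infty$.
\begin{itemize}
\item Let $\M=\R^d$ and $R<(m+1)h'$. Parallel hyperplanes with spacing $2h'$ can be placed so that none contains $z$ and at most $m$ meet $B(z,R)$.
\item Let $\M=\mathbb S^d$, with $h'$ slightly larger than $R/(2m+1)$. Take $p(x)=\prod_{j=1}^m\bigl(x\cdot z-\cos((2j-1)h')\bigr)$.
\item Let $\M$ be an arc of an irreducible plane curve of degree $k\le m$. Then $M:=\dim\PP_m(\M)=km-k(k-3)/2$. If $R<Mh'$, choose $M-1$ nodes cutting $B(z,R)$ into arcs shorter than $2h'$. By analyticity, after a small perturbation these nodes and $z$ are unisolvent.
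\end{itemize}
We do not claim that the value of the secant bound is optimal above the threshold.
\end{remark}

\begin{remark}[Algebraicity is necessary]
Suppose $\M\subset\R^N$ is smooth and, for some fixed $R$ and $K$, $\Lambda(z,R,R/(Km))<\infty$ for $\varPi=\PP_m(\M)$, all $z\in\Omega$ and all $m\ge2$. Then the restriction of a polynomial of degree $m$ to $\Omega$ is determined by $O(m^d)$ values. The Hilbert function of the Zariski closure of $\Omega$ is thus $O(m^d)$, so $\Omega$ lies in an algebraic set of dimension $d$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{APS} B. Adcock, R. Platte and A. Shadrin, \emph{Optimal sampling rates for approximating analytic functions from pointwise samples}, arXiv:1610.04769.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{BLMT} L. Bos, N. Levenberg, P. Milman and B. A. Taylor, \emph{Tangential Markov inequalities characterize algebraic submanifolds of $\R^N$}, Indiana Univ. Math. J. 44 (1995), 115--138.
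\bibitem{Br} A. Brudnyi, \emph{Local inequalities for plurisubharmonic functions}, Ann. of Math. 149 (1999), 511--533.
\bibitem{CR} D. Coppersmith and T. J. Rivlin, \emph{The growth of polynomials bounded at equally spaced points}, SIAM J. Math. Anal. 23 (1992), 970--983.
\bibitem{FN} C. Fefferman and R. Narasimhan, \emph{A local Bernstein inequality on real algebraic varieties}, Math. Z. 223 (1996), 673--692.
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GKP} A. Glazyrin, R. Karasev and A. Polyanskii, \emph{Covering by planks and avoiding zeros of polynomials}, arXiv:2112.05382.
\bibitem{HR} T. Hangelbroek and C. Rieger, \emph{Extending error bounds for radial basis function interpolation to measuring the error in higher order Sobolev norms}, arXiv:2302.07306.
\bibitem{HRW} T. Hangelbroek, C. Rieger and G. B. Wright, \emph{Generalized local polynomial reproductions}, arXiv:2410.12973.
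\bibitem{HRW2} T. Hangelbroek, C. Rieger and G. B. Wright, \emph{Kernel approximation beyond the native space -- with applications to approximation on manifolds}, arXiv:2606.28564.
\bibitem{Ha} W. K. Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge University Press, 1994.
\bibitem{JSW} K. Jetter, J. St\"ockler and J. D. Ward, \emph{Error estimates for scattered data interpolation on spheres}, Math. Comp. 68 (1999), 733--747.
\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{On Beurling's sampling theorem in $\R^n$}, arXiv:1106.0576.
\bibitem{Ra} E. A. Rakhmanov, \emph{Bounds for polynomials with a unit discrete norm}, Ann. of Math. 165 (2007), 55--88.
\bibitem{RY} N. Roytwarf and Y. Yomdin, \emph{Bernstein classes}, Ann. Inst. Fourier 47 (1997), 825--858.
\bibitem{W} H. Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.
\bibitem{Y} Y. Yomdin, \emph{Remez-type inequality for smooth functions}, arXiv:1306.3641.
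\end{thebibliography}

\appendix
\section{Taylor domination on algebraic manifolds}\label{S_app}

The following is a form of Cartwright's theorem on multivalent functions; see \cite[Chapter 2]{Ha} and \cite{RY}. We give a proof because the dependence on $\nu$ matters here.

\begin{lemma}\label{L_valent}
There is an absolute constant $K\ge1$ with the following property. If $g(\zeta)=\sum a_j\zeta^j$ is holomorphic for $|\zeta|<4$ and takes no value more than $\nu\ge1$ times, counting multiplicity, then $\max_{|\zeta|\le2}|g|\le K^\nu\max_{j\le\nu}|a_j|$.
\end{lemma}

\begin{proof}
Normalize so that $\max_{|\zeta|\le2}|g|=1$, and write $\max_{|\zeta|\le1}|g|=e^{-L}$. Let $u$ be $\log|g|$ truncated to the range $[-L,0]$. A change of variables gives
\[
\int_{|\zeta|<4}|\nabla u|^2\le\nu\int_{e^{-L}<|w|<1}|w|^{-2}=2\pi\nu L.
\]
We have $u=-L$ on the unit circle, and $u=0$ somewhere on each circle $|\zeta|=\rho$ with $2\le\rho<4$. If $u\ge-L/2$ on the whole of one of these circles, the Cauchy--Schwarz inequality along radii bounds the integral below by $2\pi(L/2)^2/\log4$. Otherwise $u$ has variation at least $L$ on each of them, and Cauchy--Schwarz along circles gives the lower bound $L^2\log2/(2\pi)$. Both exceed $L^2/10$, so $L\le63\nu$.

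Let $\zeta_1,\dots,\zeta_l$, $l\le\nu$, be the zeros of $g$ in $|\zeta|<2$. In this disk the function
\[
G(\zeta)=g(\zeta)\prod_{i=1}^l\frac{4-\bar\zeta_i\zeta}{2(\zeta-\zeta_i)}
\]
has no zeros and satisfies $|g|\le|G|\le1$. By Harnack's inequality, $-\log|G|\le9L$ for $|\zeta|\le1$. So $E=G^{-1}\prod_i\frac12(4-\bar\zeta_i\zeta)$ is bounded there by $3^\nu e^{9L}$, and so are its Taylor coefficients. Comparing coefficients of $\zeta^l$ in $gE=\prod_i(\zeta-\zeta_i)$ gives $1\le(\nu+1)3^\nu e^{9L}\max_{j\le\nu}|a_j|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_alg}]
By compactness and the holomorphic inverse function theorem, there is $0<\rho\le1$ such that each $\phi_z$, $z\in\Omega$, extends holomorphically to the open ball $\mathcal B\subset\C^d$ of radius $4\rho$. Let $\pi_z:\C^N\to\C^d$ be the complexified affine projection onto the tangent plane. By the identity theorem, $\phi_z(\mathcal B)\subset V$ and $\pi_z\circ\phi_z$ is the identity.

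The singular locus of $V$ has dimension less than $d$. Its preimage $Z$ under $\phi_z$ is therefore a proper analytic subset of $\mathcal B$, and contains no nonempty open subset of $\R^d$. So, for a dense set of real unit vectors $e$, the disk $\{\zeta e:|\zeta|<4\rho\}$ meets $Z$ in a discrete set. Fix such an $e$. Let $p\in\PP_m(\R^N)$ and $f=p\circ\phi_z$, and suppose $g(\zeta)=f(\rho\zeta e)$, $|\zeta|<4$, is not constant.

For all but countably many $w\in\C$, every solution of $g(\zeta)=w$ is simple and gives a regular point $\phi_z(\rho\zeta e)$ of $V$. Near such a point $V$ coincides with $\phi_z(\mathcal B)$. The solutions thus give distinct isolated points of
\[
V\cap\pi_z^{-1}(\C e)\cap\{p=w\}.
\]
By B\'ezout's inequality \cite[Example 8.4.2]{Fu}, the number of irreducible components of an intersection of pure-dimensional algebraic sets is at most the product of their degrees, which here is at most $\nu=km$. By Rouch\'e's theorem, $g$ takes every value at most $\nu$ times, counting multiplicity.

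Lemma \ref{L_valent} and Cauchy's estimates now give $\rho^j|f_j(e)|\le K^\nu\mu(f)$ for all $j$. This is trivial when $g$ is constant, and it extends to all unit vectors $e$ by continuity. Hence (A) holds with $H=K/\rho$.
\end{proof}

\end{document}
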